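\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the structure theorem for phylogenetic networks]
{A short proof of the structure theorem for rooted binary phylogenetic
networks and their subdivision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic question about a phylogenetic network is which phylogenetic trees
span it. Hayamizu's structure theorem answers it in two parts: a rooted
binary network has a unique decomposition into maximal zig-zag trails, and
its subdivision trees form a direct product with one explicit factor for
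each trail. We give a short proof of both parts from the definitions. Once
every vertex is split into a tail copy and a head copy, the maximal zig-zag
trails are the connected components, and these are paths and cycles. A single
double count then shows that a subdivision tree branches exactly once in each
M-fence and nowhere else, and the factors of the product can be read off. The
proof needs no admissible arc-sets, cherry covers, matching theorems or
induction on the length of a trail. It applies unchanged to almost-binary
networks.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Evolutionary histories in which lineages merge as well as split are modeled
by phylogenetic networks. Francis and Steel~\cite{FS} singled out the
``tree-based'' networks, which have a spanning tree with the same root and the
same leaves. Such a tree is called a ``subdivision tree'' or ``support tree''.
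One network may have exponentially many of them, so it is useful to describe
them all at once.

Hayamizu's structure theorem~\cite{H} does this. Its first part
\cite[Theorem~4.2]{H} decomposes any rooted binary phylogenetic network
uniquely into maximal zig-zag trails. Its second part \cite[Theorem~4.8]{H}
says that a subdivision tree is obtained by choosing, independently in each
trail, an arc-set from an explicit list. As proposed in~\cite{SGH}, we use the
name ``structure theorem'' for the two parts together. The theorem gives
linear time and linear delay algorithms~\cite{H}, and it is used in later work
on ranking~\cite{HM}, support networks~\cite{S,SH} and proximity
measures~\cite{IJJLM,SGH}.

In this paper we prove both parts (Theorems~\ref{thm:decomposition}
and~\ref{thm:product}) with one construction and one equation. The
construction separates the arcs entering each vertex from those leaving it.
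It yields the decomposition, the four types of trail and the independence of
the choices. The equation says that, within each trail,
\[
 \#\{\text{vertices at which the tree branches}\}
 =\#\{\text{heads}\}-\#\{\text{tails}\}.
\]
The right-hand side is $-1$, $0$ or $1$, and this yields the lists. No
earlier result is used in the proofs.

Section~\ref{sec:preliminaries} fixes the terminology.
Section~\ref{sec:related} compares the argument with earlier ones and credits
its ingredients. The whole proof is in Section~\ref{sec:results}.
Section~\ref{sec:algorithms} recovers the algorithmic consequences,
Section~\ref{sec:nonbinary} covers almost-binary networks, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:preliminaries}

All graphs and digraphs are finite and have no loops or parallel edges. A
digraph $N$ has vertex-set $V(N)$ and arc-set $A(N)$, and an arc $(u,v)$ has
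\emph{tail} $u$ and \emph{head} $v$. For $S\subseteq A(N)$, the subgraph
$N[S]$ consists of the arcs in $S$ and their ends. A \emph{decomposition} of
$N$ is a family $\{N[A_1],\dots,N[A_\ell]\}$ in which the non-empty sets
$A_1,\dots,A_\ell$ partition $A(N)$. A \emph{subdivision} of a digraph results
from replacing some of its arcs, possibly none, by directed paths through new
vertices.

\begin{definition}\label{dfn:network}
Let $X$ be a non-empty finite set. An acyclic digraph $N$ is a \emph{rooted
binary phylogenetic $X$-network} if its vertices, classified by the pair
(in-degree, out-degree), are as follows:
\begin{enumerate}
\item one \emph{root} $\rho$, of type $(0,1)$ or $(0,2)$;
\item the \emph{leaves}, of type $(1,0)$, which are the elements of $X$;
\item any number of vertices of type $(1,2)$ or $(2,1)$.
\end{enumerate}
It is a \emph{rooted binary phylogenetic $X$-tree} if type $(2,1)$ does not
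occur.
\end{definition}

\begin{definition}[\cite{FS}]\label{dfn:subdivision}
A \emph{subdivision tree} of $N$ is a spanning subgraph of $N$ that is a
subdivision of a rooted binary phylogenetic $X$-tree. If one exists, $N$ is
\emph{tree-based}.
\end{definition}

We identify a subdivision tree with its arc-set.

\section{Earlier proofs and related work}\label{sec:related}

\subsection{The decomposition}
The proof in~\cite{H} takes two maximal trails with a common arc and matches
them term by term. The classification of trails into four types is stated
separately. The extensions in \cite{S,SGH} refer back to this proof. It is
already short, and the advantage of working with components is that the same
step also gives the classification and makes the product structure immediate.

The graph whose components we take is well known. Up to isolated vertices, it
is the bipartite graph in which Francis, Semple and Steel~\cite{FSS} compute
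maximum matchings, and the device appears in Fulkerson's proof of Dilworth's
theorem~\cite{F}. Zhang~\cite{Z}, Jetten and van Iersel~\cite{JI}, and Pons,
Semple and Steel~\cite{PSS} used the path and cycle components of smaller
bipartite graphs, built on the vertices of in-degree two and certain of their
parents. In~\cite{PSS} this gives the number of subdivision trees. By keeping
every arc, we avoid distinguishing between kinds of parents. A similar
partition of the arcs into alternating cycles is used for $2$-regular
digraphs; see~\cite{R}.

\subsection{The direct product}
The proof in~\cite{H} has three stages. It quotes the bijection of~\cite{FS}
between subdivision trees and ``admissible'' arc-sets, which are defined by
three conditions. It then proves that each condition can be checked trail by
trail \cite[Lemma~4.3]{H}. Finally, it solves the conditions by propagation
for crowns and N-fences and by induction for M-fences. Below, the first two
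stages become a statement about degrees (Lemma~\ref{lem:local}), and the third
is reduced to equation~\eqref{eq:count}.

Two papers are particularly close to this last step. Suzuki, Guo and
Hayamizu~\cite{SGH} define the upper and lower vertices of a trail, terms that
we borrow, and tabulate the difference between their numbers. They use the
handshaking lemma to get an inequality showing that a covering subtree misses
a vertex of every W-fence. Equation~\eqref{eq:count} is the exact form of that
count for spanning trees. Pons, Vives L\'opez, Murakami and van
Iersel~\cite[Lemma~6]{PVMI} show by counting that a cherry cover has exactly
one cherry shape in each M-fence, which corresponds to our single branching
vertex. Their formula for the number of subdivision trees takes the
decomposition from~\cite{H}, and it passes through a correspondence between
cherry covers and subdivision trees and a separate lemma for each of three
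types of trail.

Our contribution is thus the proof, not the statements or the individual
tools: carried out in the split graph, the count gives the whole theorem
without any of these intermediate results.

\section{Main results}\label{sec:results}

Throughout this section, $N$ is a rooted binary phylogenetic $X$-network. We
decompose $N$ in Subsection~\ref{sub:decomposition}, describe subdivision
trees by degrees in Subsection~\ref{sub:local}, and list them in
Subsection~\ref{sub:product}.

\subsection{Canonical decomposition by vertex splitting}
\label{sub:decomposition}

We first recall the notions of~\cite{H}. A \emph{zig-zag trail} is a subgraph
$N[\{a_1,\dots,a_m\}]$, where $m\geq1$ and $a_1,\dots,a_m$ are distinct arcs
such that any two consecutive ones have a common head or a common tail. It is
\emph{maximal} if no other zig-zag trail contains it. Writing $u>v$ or $v<u$
for the arc $(u,v)$, a maximal zig-zag trail with $m$ arcs is a \emph{crown}
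if $m\geq4$ is even and it can be written as $v_0<v_1>\dots>v_m=v_0$.
Otherwise it is a \emph{fence}. A fence is an \emph{N-fence} if $m$ is odd, an
\emph{M-fence} if it has the form $v_0<v_1>\dots>v_m$, and a \emph{W-fence} if
it has the form $v_0>v_1<\dots<v_m$.

The \emph{split graph} $B$ of $N$ is the undirected bipartite graph with an
\emph{upper vertex} $u^+$ for each non-leaf $u$, a \emph{lower vertex} $v^-$
for each non-root $v$, and an edge $u^+v^-$ for each arc $(u,v)$. We identify
the edges of $B$ with the arcs of $N$. Every vertex of $B$ has degree $1$ or
$2$, and two arcs have a common head or tail exactly when they meet in $B$.

\begin{theorem}[\textbf{Unique decomposition} {\cite[Theorem~4.2]{H}}]
\label{thm:decomposition}
Every rooted binary phylogenetic $X$-network $N$ has exactly one decomposition
$\{Z_1,\dots,Z_\ell\}$ into maximal zig-zag trails. The sets $A(Z_i)$ are the
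edge-sets of the components of $B$, each of which is a path or a cycle.
\end{theorem}

\begin{proof}
Take a longest path in a component of $B$. Its inner vertices already have
degree $2$ and it cannot be prolonged, so any further edge meeting it joins
its two ends. Hence the component is a path or a cycle, and its edges, taken
in order, form a zig-zag trail. Conversely, every zig-zag trail lies in one
component, since consecutive arcs meet in $B$. The maximal zig-zag trails are
therefore exactly the components. Each arc lies in just one of them, so they
form a decomposition, and none can be left out.
\end{proof}

From now on we regard each $Z_i$ as a component of $B$. An expression
$v_0<v_1>v_2<\cdots$ for $Z_i$ is a traversal $v_0^-,v_1^+,v_2^-,\dots$ of that
component. So the crowns are the cycles, whose lengths are even and at least
$4$ because $B$ is simple and bipartite, and the fences are the paths. As
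upper and lower vertices alternate, we have the following table.

\begin{center}
\smallskip
\begin{tabular}{llc}
\hline
Trail & Component of $B$ & $\#\text{lower}-\#\text{upper}$\\
\hline
W-fence & path with two upper ends & $-1$\\
crown & cycle & $0$\\
N-fence & path with one end of each kind & $0$\\
M-fence & path with two lower ends & $1$\\
\hline
\end{tabular}
\smallskip
\end{center}

\subsection{Degree-based characterization of subdivision trees}
\label{sub:local}

\begin{lemma}\label{lem:local}
A set $S\subseteq A(N)$ is a subdivision tree of $N$ if and only if, in $B$,
\begin{equation}\label{eq:star}
\begin{gathered}
\text{each lower vertex meets exactly one edge of $S$, and}\\
\text{each upper vertex meets at least one edge of $S$.}
\end{gathered}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:star} says that in $T=(V(N),S)$ every vertex other than
$\rho$ has exactly one parent and every vertex outside $X$ has a child. A
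subdivision tree has these properties, since its root must be $\rho$ and its
leaf-set is $X$. Conversely, assume \eqref{eq:star}. As $N$ is acyclic,
following parents in $T$ leads from any vertex to $\rho$, so $T$ is a tree
rooted at $\rho$. Its leaf-set is $X$ and its out-degrees are at most $2$.
Suppressing its vertices of type $(1,1)$ gives a rooted binary phylogenetic
$X$-tree.
\end{proof}

\subsection{The set of subdivision trees as a direct product}
\label{sub:product}

Let $Z$ be a maximal zig-zag trail with arcs $a_1,\dots,a_m$ in order. As
in~\cite{H}, we encode a subset of $A(Z)$ by the word whose $j$-th letter is
$1$ if $a_j$ is in the subset and $0$ if not. Put
\[
\mathcal S(Z):=
\begin{cases}
\emptyset & \text{for a W-fence,}\\
\{(10)^{m/2},\ (01)^{m/2}\} & \text{for a crown,}\\
\{1(01)^{(m-1)/2}\} & \text{for an N-fence,}\\
\{1(01)^p(10)^q1 \mid p,q\in\mathbb Z_{\geq0},\ p+q=(m-2)/2\}
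 & \text{for an M-fence.}
\end{cases}
\]
Because of the first line, we need not assume that $N$ is tree-based.

\begin{theorem}[\textbf{Direct product} {\cite[Theorem~4.8]{H}}]
\label{thm:product}
Let $Z_1,\dots,Z_\ell$ be the maximal zig-zag trails of a rooted binary
phylogenetic $X$-network $N$, and identify each $S\subseteq A(N)$ with the
tuple $(S\cap A(Z_i))_{i=1}^{\ell}$. Then the set of subdivision trees of $N$
is
\[
\mathcal T=\prod_{i=1}^{\ell}\mathcal S(Z_i).
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq:star} is imposed one vertex at a time, so it holds in $B$
exactly when it holds in each component. By Lemma~\ref{lem:local}, it suffices
to show that its solutions in a component $Z$ are the members of
$\mathcal S(Z)$.

Let $S\subseteq A(Z)$ be a solution. Call an upper vertex a \emph{fork} if it
meets two edges of $S$. Every other vertex of $Z$ meets exactly one. Counting
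the edges of $S$ at their lower ends and at their upper ends gives
$\#\text{lower}=|S|=\#\text{upper}+\#\text{forks}$, that is,
\begin{equation}\label{eq:count}
\#\text{forks}=\#\text{lower}-\#\text{upper}.
\end{equation}
By the table, $Z$ is not a W-fence, and there is one fork if $Z$ is an M-fence
and none otherwise.

The word of $S$ reads $11$ across a fork, changes letter across every other
vertex of degree $2$, and has a $1$ at each end of a path. So for a crown it
is one of the two alternating words, and for an N-fence it is
$1(01)^{(m-1)/2}$. For an M-fence, the fork cuts it into two alternating words
that begin and end with $1$, namely $1(01)^p$ and $(10)^q1$. Thus
$S\in\mathcal S(Z)$.

Conversely, a word in $\mathcal S(Z)$ selects exactly one edge at every vertex,
except that in an M-fence it selects two at the vertex between $1(01)^p$ and
$(10)^q1$. That vertex is at odd distance $2p+1$ from a lower end, so it is
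upper, and \eqref{eq:star} holds.
\end{proof}

\begin{remark}
For an example, take the network with arcs $(\rho,u)$, $(\rho,r)$, $(u,r)$,
$(u,x)$ and $(r,y)$. Its split graph consists of the N-fence $r^+y^-$ and the
M-fence $u^-\rho^+r^-u^+x^-$. The latter visits $u$ twice in $N$, but it is an
ordinary path in $B$ and needs no special treatment. Its words $1101$ and
$1011$ give the two subdivision trees, which branch at $\rho$ and at $u$,
respectively.
\end{remark}

\section{Algorithmic implications}\label{sec:algorithms}

The proof of the structure theorem is now complete. We briefly recover the
consequences drawn in~\cite{H}. Equivalent forms of the first statement below
are in \cite{JI,Z}, and an equivalent form of the second is in~\cite{PSS}.

\begin{corollary}\label{cor:formulas}
Let $N$ be a rooted binary phylogenetic $X$-network.
\begin{enumerate}
\item $N$ is tree-based exactly when it has no W-fence.
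\item In that case it has $2^c\prod_Z\bigl(|A(Z)|/2\bigr)$ subdivision trees,
where $c$ is the number of crowns and $Z$ ranges over the M-fences.
\item The least number of new leaves whose attachment makes $N$ tree-based is
the number of W-fences.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), take cardinalities in Theorem~\ref{thm:product}. In (3),
attaching a leaf $y$ means subdividing an arc $(u,v)$ by a new vertex $w$ and
adding the arc $(w,y)$. In $B$, this replaces $u^+v^-$ by $u^+w^-$, $w^+v^-$
and $w^+y^-$. Only one component is affected, so at most one W-fence
disappears. If that component is a W-fence, it becomes two N-fences, with
lower ends $w^-$ and $y^-$. Now apply (1).
\end{proof}

\begin{corollary}
With arithmetic operations at unit cost, $O(|A(N)|)$ time suffices to decide
whether $N$ is tree-based, to compute the numbers in
Corollary~\ref{cor:formulas}, and, if $N$ is tree-based, to find a subdivision
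tree of maximum or minimum total weight for given arc weights. The subdivision
trees can be listed with delay $O(|A(N)|)$.
\end{corollary}

\begin{proof}
One traversal of $B$ finds the components with their types and lengths, which
settles the first two tasks. A subdivision tree is specified by one of two
words in each crown and a value of $p$ in each M-fence. A mixed-radix counter
runs through these choices with linear delay. The weight can be optimized in
each component separately. In an M-fence, raising $p$ by one only replaces
$a_{2p+2}$ by $a_{2p+3}$, so a single scan gives the weights of all its words.
\end{proof}

\section{Remark on almost-binary networks}\label{sec:nonbinary}

A network is \emph{almost-binary} if types $(1,1)$ and $(2,2)$ are also
allowed in Definition~\ref{dfn:network}(3); see \cite[Section~6]{H}
and~\cite{SGH}. Every vertex of its split graph still has degree $1$ or $2$,
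and this is the only way in which we used the assumption that $N$ is binary.
All statements and proofs above therefore hold verbatim for such networks.
Theorem~\ref{thm:decomposition} does not use acyclicity or the root either. If
$B$ is built on the tails and heads of the arcs, its proof applies to any
digraph with at least one arc and with all in-degrees and out-degrees at
most~$2$.

\section{Conclusion and further directions}\label{sec:conclusion}

The structure theorem comes down to two facts: maximal zig-zag trails are the
components of the split graph, and the number of times a subdivision tree
branches in a component depends only on that component.

For networks of arbitrary degree, the spanning trees with root $\rho$ and
leaf-set $X$ are still described by \eqref{eq:star}, so they still form a
direct product over the components of $B$. Equation~\eqref{eq:count} also
remains true if an upper vertex meeting $k$ selected edges counts as $k-1$
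forks. However, the components need no longer be paths or cycles. The case of
out-degree at most two is analyzed in~\cite{PVMI}, and it would be interesting
to find other classes of networks for which the factors have a short explicit
description.

\end{document}
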